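\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{lemma}[Th]{Lemma}
\newtheorem{proposition}[Th]{Proposition}
\newtheorem{corollary}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[Th]{Assumption}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{rk}[Th]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\dist}{\operatorname{dist}}
\allowdisplaybreaks

\begin{document}
\title[Optimal rates without regularity]
{Optimal rates of convergence for stochastic evolution equations
without regularity of the solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strongly monotone stochastic evolution equations with Lipschitz
operators and finite dimensional noise, possibly of gradient type, are
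considered without any regularity condition on the solution. Let
$\vartheta$ be the stiffness of the space discretization and $M$ the
least number of evaluations of the operators with which some algorithm
attains the error $\eps$. For three or more Wiener processes it is shown
that $\log M$ is of the exact order
$\min\{\eps^{-2}\log\log\vartheta,\log\vartheta\}+\log(1/\eps)$.
If $\eps^2\log\vartheta$ is small, the explicit Euler scheme is optimal up
to logarithms among all algorithms, even for approximation in law. For
fixed $\eps$, a new scheme has cost polylogarithmic in $\vartheta$. The
results are applied to quasilinear stochastic PDEs with measurable
coefficients.
\end{abstract}
\maketitle

\section{Introduction}

Let $V\hookrightarrow H\hookrightarrow V^*$ be a normal triple of
separable Hilbert spaces, with norms $\|\cdot\|$, $|\cdot|$ and
$|\cdot|_*$, and let $W$ be a $d_1$-dimensional Wiener process. We study
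the numerical solution of
\begin{equation}\label{eq}
u(t)=u_0+\int_0^tA(u(s))\,ds+\sum_{k=1}^{d_1}\int_0^tB_k(u(s))\,dW^k(s),
\qquad t\in[0,1].
\end{equation}
Here $A:V\to V^*$ and $B=(B_k):V\to H^{d_1}$ are deterministic Lipschitz
operators satisfying the strong monotonicity condition. In applications
$A$ is of second order and $B$ may be of first order. Errors are measured
in the norm given by
\[
\nn{v}^2=E\sup_{t\le1}|v(t)|^2+E\int_0^1\|v(t)\|^2\,dt .
\]

Equation \eqref{eq} is well posed by \cite{KR}, \cite{Pa}. Gy\"ongy and
Millet proved the convergence of implicit and explicit schemes in
\cite{GM1}, and obtained rates in \cite{GM2}. Two further hypotheses
appear in \cite{GM2}. For all schemes, the solution has to take values in
spaces smaller than $V$. For the explicit scheme with time step $\tau$,
the product $\tau\vartheta$ has to be small, where $\vartheta$ is the
constant in the inverse inequality
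\begin{equation}\label{inv}
\|v\|^2\le\vartheta|v|^2
\end{equation}
on the approximation space. For a mesh of width $h$ one has
$\vartheta\sim h^{-2}$. Later error estimates for monotone equations also
rest on regularity of the solution, either assumed or derived from the
data; see for instance \cite{LQ} and \cite{LZ}.

In this paper we determine what can be achieved when no regularity is
assumed. We take the space discretization as given. Thus we consider
\eqref{eq} in a triple satisfying \eqref{inv}, and ask for estimates
which hold uniformly in the operators and in the dimension. An
\emph{algorithm of cost $M$} may evaluate $(A,B)$ at $M$ points, chosen
adaptively and at random. It may use the whole path of $W$ and perform
any other computation. Let $M(\eps,\vartheta)$ be the least cost at which
the error $\eps$ can be guaranteed. The explicit Euler scheme gives
$M(\eps,\vartheta)\le C\vartheta\eps^{-2}$. For deterministic stiff
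equations one expects an implicit method to remove the factor
$\vartheta$, and the question is whether any method does so for
\eqref{eq}.

Our main result, Theorem \ref{main}, states that for $d_1\ge3$, large
$\vartheta$ and small $\eps$,
\begin{equation}\label{i1}
\log M(\eps,\vartheta)\asymp
\min\{\eps^{-2}\log\log\vartheta,\ \log\vartheta\}+\log(1/\eps),
\end{equation}
and that, if $\eps^2\log\vartheta$ is small,
\begin{equation}\label{i2}
\frac{c\,\vartheta\eps^{-2}}{(\log\vartheta\,\log(1/\eps))^2}
\le M(\eps,\vartheta)\le C\vartheta\eps^{-2}.
\end{equation}
The lower bounds remain true if $A$ is linear and known to the algorithm,
so that implicit steps are free, and if only the law of $u(1)$ is to be
approximated. Hence in the range of \eqref{i2} no implicit, stabilized or
multiscale method improves on the explicit scheme by more than
logarithmic factors. For the error $\nn{\cdot}$ we also prove lower
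bounds of this form in the usual Fourier and finite difference spaces.

At fixed accuracy the situation is different. By Theorem \ref{upper}, for
every $d_1$,
\[
M(\eps,\vartheta)\le(\eps^{-1}\log\vartheta)^{C\eps^{-2}},
\]
although every scheme driven by increments of $W$ on a fixed grid needs
of the order of $\vartheta$ steps. Consequently the stability relation
$M\gg\vartheta$ can be weakened to
\[
\log M/\log\log\vartheta\to\infty ,
\]
and this condition is necessary and sufficient for uniform convergence
(Corollary \ref{cfl}). The scheme is built on Theorem \ref{reg}, which
shows that every solution of \eqref{eq} has a certain regularity on the
Wiener space. Its chaos expansion converges at the rate $N^{-1/2}$, and
the kernels have a square integrable derivative with respect to the
logarithm of each gap between consecutive time variables.

The failure of particular implicit methods for stiff stochastic equations
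was shown in \cite{LAE}. The multiscale methods of \cite{ELV} and
\cite{TOM} overcome stiffness when the time scales are separated. Most
known lower bounds count evaluations of $W$, as in \cite{CC} and
\cite{DG}. Evaluations of the coefficients are counted in \cite{MP}, for
non-stiff equations. We know of no earlier result on the dependence of
the minimal cost on the stiffness for this class.

Several of our tools are borrowed. Chaos expansions are used for linear
stochastic PDEs in \cite{LMR}. Measuring regularity by rotating $W$ is
standard (see \cite{GZ}), and time changes serve as variations of a
diffusion in \cite{Kr}. Our iteration is a stochastic form of the one in
\cite{Z}, and the randomized projection comes from \cite{WW}. For linear
matrix equations, low rank approximability is derived from an iteration
in \cite{JMPR}. Hiding a rotation from an algorithm is a device from
optimization theory \cite{NY}, \cite{WS}.

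We stress that the cost counts evaluations of the operators only. The
constants are large, and the scheme of Section \ref{s5} is meant to
locate the true barrier, not for practical use. The lower bounds concern
the whole class and use nonlocal nonlinear operators $B$.

Throughout, $c$ and $C$ are positive constants whose values may vary.
Unless stated otherwise they depend only on $d_1$ and on the numbers
$\lambda$ and $K$ below. We write $\ell=\log\vartheta$.

\section{Conditions on equation \eqref{eq} and on the approximations}

\subsection{Conditions on the equation}
We assume $|v|\le\|v\|$ and denote by $J:V\to V^*$ the Riesz map,
$\langle Jv,v\rangle=\|v\|^2$. Under \eqref{inv}, $J$ is a self-adjoint
operator on $H$ with spectrum in $[1,\vartheta]$. Fix
$\lambda\in(0,1/4]$ and $K\ge2$. These ranges are no restriction for the
upper bounds, since decreasing $\lambda$ and increasing $K$ enlarges the
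following class.

\begin{assumption}\label{ass}
The initial value $u_0\in H$ is deterministic, and for $v,w\in V$:

{\bf(C1)} (Strong monotonicity)
\[
2\langle v-w,A(v)-A(w)\rangle+|B(v)-B(w)|^2\le-\lambda\|v-w\|^2+K|v-w|^2 .
\]

{\bf(C2)} (Lipschitz and growth conditions)
\begin{gather*}
|A(v)-A(w)|_*^2+|B(v)-B(w)|^2\le K\|v-w\|^2,\\
|A(0)|_*^2+|B(0)|^2\le K,\qquad |u_0|^2\le K .
\end{gather*}
\end{assumption}

By \cite{KR}, equation \eqref{eq} then has a unique solution on
$[0,\infty)$. It is a measurable non-anticipating functional of $W$, the
same on every stochastic basis. We abbreviate $\sum_kB_k\,dW^k$ to
$B\,dW$.

\begin{lemma}\label{stab}
Let $T\le3$, and let $v\in L_2(\Omega\times[0,T];V)$ be an adapted process
with $dv=(A(v)+a)\,dt+(B(v)+b)\,dW$. Then $e=v-u$ satisfies
\[
E\sup_{t\le T}|e|^2+E\int_0^T\|e\|^2dt
\le CE|e(0)|^2+CE\int_0^T(|a|_*^2+|b|^2)\,dt .
\]
In particular $E\int_0^3\|u\|^2dt\le C$.
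\end{lemma}

\begin{proof}
By It\^o's formula, (C1), (C2) and Young's inequality,
\[
d|e|^2\le\big(-\tfrac\lambda2\|e\|^2+K|e|^2+C|a|_*^2+C|b|^2\big)dt
+2(e,B(v)-B(u)+b)\,dW .
\]
Gronwall's lemma bounds $\sup_tE|e|^2+E\int\|e\|^2dt$. Davis' inequality
and (C2) then bound the expected supremum. For the last assertion take
$v=0$.
\end{proof}

\subsection{Algorithms and approximation spaces}

\begin{Def}
Fix a triple. An \emph{algorithm of cost} $M\ge1$ is given $u_0$, the
path of $W$ and a random element independent of $W$. It chooses
$v_1,\dots,v_M\in V$ in turn and receives $(A(v_i),B(v_i))$ after the
$i$-th choice. It then returns a process $\hat u$. Each $v_i$, and
$\hat u$, is a Borel function of the information available at that stage.

We denote by $M(\eps;V,H)$ the least cost of an algorithm such that
$\nn{u-\hat u}\le\eps$ for all equations satisfying Assumption \ref{ass},
and by $M(\eps,\vartheta)$ its supremum over all triples satisfying
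\eqref{inv}. We define $M^{\rm law}(\eps,\vartheta)$ in the same way, with
the error replaced by the quadratic Wasserstein distance between the laws
of $u(1)$ and $\hat u(1)$ on $H$. Clearly $M^{\rm law}\le M$.
\end{Def}

\begin{Def}
Let $\Lambda\ge1$. A triple is \emph{$(\vartheta,\Lambda)$-rich} if, for
every $\mu\in[\Lambda,\vartheta/4]$, the operator $J$ has at least
$\sqrt\mu/\Lambda$ eigenvectors, orthonormal in $H$, with eigenvalues in
$[\mu,4\mu]$.
\end{Def}

\begin{Ex}\label{spaces}
Let $\mathbb T^d$ be the unit torus. The trigonometric polynomials with
frequencies $|k|\le n$, with the norms of $W^1_2$ and $L_2$, satisfy
\eqref{inv} with $\vartheta=1+4\pi^2n^2$. The discrete Sobolev spaces
$W^1_{h,2}\subset W^0_{h,2}$ on the periodic grid of mesh $h$, with $1/h$
even, satisfy it with $\vartheta=1+4dh^{-2}$.

In both cases $J$ has eigenvalues $1+\omega_j^2$, where $\omega_j$
increases from $0$ to $\sqrt{\vartheta-1}$ in steps of at most
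$2\pi\sqrt d$. Indeed, take $\omega_j=2\pi j$ and
$\omega_j=2\sqrt d\,h^{-1}\sin(\pi jh)$, respectively. Hence these triples
are $(\vartheta,\Lambda)$-rich with $\Lambda=\Lambda(d)$. The triple
$W^1_2(\mathbb T^d)\subset L_2(\mathbb T^d)$ itself is
$(\vartheta,\Lambda)$-rich for every $\vartheta$.
\end{Ex}

\section{The explicit Euler scheme}

Let $\tau=1/M$ and $t_i=i\tau$. Define $v$ by $v(0)=u_0$ and
\[
dv=A(\bar v)\,dt+B(\bar v)\,dW,\qquad
\bar v(t)=v(t_i)\ \text{ for }t\in[t_i,t_{i+1}) .
\]

\begin{proposition}\label{euler}
Let Assumption \ref{ass} and \eqref{inv} hold. There is $c_0\in(0,1]$
such that for $\tau\vartheta\le c_0$
\[
\nn{u-v}^2+E\int_0^1\|u-\bar v\|^2dt\le C\tau\vartheta .
\]
Hence $M(\eps,\vartheta)\le C\vartheta\eps^{-2}$ for $\eps\le1$.
\end{proposition}

\begin{proof}
Set $\delta=E\int_0^1\|v-\bar v\|^2dt$, which is finite. By \eqref{inv}
and its dual form $|f|^2\le\vartheta|f|_*^2$,
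\[
E\|v-\bar v\|^2\le\vartheta E\big(\tau^2\vartheta|A(\bar v)|_*^2
+\tau|B(\bar v)|^2\big)\le C\tau\vartheta(1+E\|\bar v\|^2).
\]
Lemma \ref{stab} and (C2) give $\nn{u-v}^2\le C\delta$. Therefore
$E\int_0^1\|\bar v\|^2dt\le C(1+\delta)$ and
$\delta\le C\tau\vartheta(1+\delta)$. For small $c_0$ this yields
$\delta\le C\tau\vartheta$.
\end{proof}

\begin{rk}\label{incr}
No scheme using $W$ only at $M$ fixed times has a better error bound.
Take $H=\RR$, $\|v\|^2=\vartheta v^2$ and $du=-\vartheta u\,dt+dW^1$. Let
$t$ lie in the middle third of a grid interval of length $h$. The
conditional variance of $u(t)$ given the grid values is at least the
squared $L_2$ distance, on that interval, of
$s\mapsto1_{s<t}e^{-\vartheta(t-s)}$ from the constants. This is at least
$c\min(h,1/\vartheta)$. Intervals with $h\ge1/(2M+2)$ cover half of
$[0,1]$, so the squared error is at least $c\min(1,\vartheta/M)$.
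\end{rk}

\section{Regularity of the solution on the Wiener space}

In this section \eqref{inv} is not needed. Let $Y$ be a separable Hilbert
space, and let $G:V\to Y$ satisfy
\begin{equation}\label{G}
|G(v)-G(w)|_Y\le\|v-w\|,\qquad|G(0)|_Y\le1 .
\end{equation}
For almost every $t$ we have the chaos expansion
\[
G(u(t))=\sum_{n\ge0}\ \sum_{k\in\{1,\dots,d_1\}^n}\
\int\limits_{0<s_1<\dots<s_n<t}f_n^k(s_1,\dots,s_n,t)\,
dW^{k_1}_{s_1}\cdots dW^{k_n}_{s_n}.
\]
Put $s_0=0$, $s_{n+1}=t$, $f_n=(f_n^k)_k$ and
$\Delta_n(T)=\{0<s_1<\dots<s_{n+1}<T\}$. Then
$E\int_0^T|G(u)|_Y^2dt=\sum_n\int_{\Delta_n(T)}|f_n|^2$. We use the
\emph{gaps} $g_j=s_{j+1}-s_j$, $0\le j\le n$, as coordinates on
$\Delta_n(T)$; this change of variables has Jacobian one. We write
$\partial_j$ for the generalized derivative in $g_j$, so that
$\partial_j=\sum_{i>j}\partial/\partial s_i$.

\begin{Th}\label{reg}
Let Assumption \ref{ass} and \eqref{G} hold. Then
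\begin{equation}\label{r1}
\sum_n(n+1)\int_{\Delta_n(2)}|f_n|^2\le C .
\end{equation}
Moreover, $\partial_jf_n$ is locally square integrable in $\Delta_n(2)$,
and for $\eta\in(0,1)$
\begin{equation}\label{r2}
\sum_n\sum_{j=0}^n\int_{\Delta_n(2)\cap\{g_j\ge\eta\}}
|g_j\partial_jf_n|^2\le C\log(4/\eta).
\end{equation}
\end{Th}

\begin{proof}
Let $W'$ be an independent copy of $W$, let $r\in(0,1)$, and let $u^r$
solve \eqref{eq} driven by $rW+\sqrt{1-r^2}\,W'$. The quadratic variation
of $u-u^r$ has density
\[
|B(u)-B(u^r)|^2+2(1-r)(B(u),B(u^r)).
\]
It\^o's formula, (C1), the last assertion of Lemma \ref{stab} and
Gronwall's lemma give $E\int_0^2\|u-u^r\|^2dt\le C(1-r)$. Hence
\[
2\sum_n(1-r^n)\int_{\Delta_n(2)}|f_n|^2
=E\int_0^2|G(u)-G(u^r)|_Y^2dt\le C(1-r).
\]
Dividing by $1-r$ and letting $r\uparrow1$, we obtain \eqref{r1}.

To prove \eqref{r2}, take a smooth function $\psi$ on $[0,\infty)$ with
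$\psi(0)=0$ and $|\psi'|\le1$. Set $\phi(t)=t+\delta\psi(t)$, where
$|\delta|\le1/2$. The process
\[
\tilde W(t)=\int_0^{\phi(t)}(\phi'\circ\phi^{-1})^{-1/2}\,dW
\]
is a Wiener process in the filtration $\mathcal F_{\phi(t)}$, and
$v=u\circ\phi$ satisfies
\[
dv=\phi'A(v)\,dt+\sqrt{\phi'}\,B(v)\,d\tilde W .
\]
Let $\tilde u$ solve \eqref{eq} driven by $\tilde W$. Lemma \ref{stab},
with $a=(\phi'-1)A(v)$ and $b=(\sqrt{\phi'}-1)B(v)$, gives
$E\int_0^2\|v-\tilde u\|^2dt\le C\delta^2$. With respect to $\tilde W$ the
kernels of $G(\tilde u)$ are $f_n$, and those of $G(v)$ are
\[
f_n^\delta=f_n(\phi(s_1),\dots,\phi(s_{n+1}))\prod_{i=1}^n\sqrt{\phi'(s_i)} .
\]
Thus $\sum_n\int_{\Delta_n(2)}|f_n^\delta-f_n|^2\le C\delta^2$. As
$\delta\to0$, the quotient $(f_n^\delta-f_n)/\delta$ converges in the
sense of distributions to
\[
D_\psi f_n:=\sum_{i=1}^{n+1}\psi(s_i)\frac{\partial f_n}{\partial s_i}
+\frac12\sum_{i=1}^n\psi'(s_i)f_n .
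\]
By weak lower semicontinuity,
\begin{equation}\label{Dpsi}
\sum_n\int_{\Delta_n(2)}|D_\psi f_n|^2\le C .
\end{equation}

For each dyadic interval $I\subset[0,2]$ choose a smooth function
$\chi_I$, supported in $I$, with $0\le\chi_I\le1$ and
$\int\chi_I=|I|/2$. Set $\psi_I(s)=\int_0^s\chi_I$. Fix $l\ge1$, apply
\eqref{Dpsi} to $\psi=\sum_{|I|=2^{-l}}\pm\psi_I$, and average over the
signs. Since $D_\psi$ is linear in $\psi$, we get
\begin{equation}\label{level}
\sum_{|I|=2^{-l}}\sum_n\int_{\Delta_n(2)}|D_{\psi_I}f_n|^2\le C .
\end{equation}
Let $O_{j,I}$ be the open subset of $\Delta_n(2)$ on which the closure of
$I$ lies in $(s_j,s_{j+1})$. There $\psi_I(s_i)$ equals $0$ for $i\le j$
and $|I|/2$ for $i>j$, and all $\psi_I'(s_i)$ vanish. Therefore
\[
D_{\psi_I}f_n=\tfrac12|I|\,\partial_jf_n\qquad\text{on }O_{j,I}.
\]
Every point of $\Delta_n(2)$ belongs to some $O_{j,I}$ with
$g_j/4\le|I|<g_j/2$. This proves the local square integrability, and
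shows that on $\{g_j\ge\eta\}$
\[
|g_j\partial_jf_n|^2\le64\sum_{1\le l\le\log_2(4/\eta)}\
\sum_{|I|=2^{-l}}1_{O_{j,I}}|D_{\psi_I}f_n|^2 .
\]
For fixed $I$ the sets $O_{0,I},\dots,O_{n,I}$ are disjoint. Summing over
$j$ and $n$ and using \eqref{level}, we obtain \eqref{r2}.
\end{proof}

\section{A scheme based on iterated integrals}\label{s5}

In this section \eqref{inv} holds with $\ell\ge1$, and
$\eps\in(0,1/2]$.

\subsection{Description of the scheme}
Set
\[
N=\lceil\eps^{-2}\rceil,\quad
\tau=\Big\lceil\frac{\vartheta}{c_0\eps^2}\Big\rceil^{-1},\quad
\eta=\frac{\eps^2\tau}{(N+2)^2},\quad
\delta=\frac{\eps}{\sqrt{\log(4/\eta)}} .
\]
Cover $[\eta,1)$ by the intervals
$[\eta(1+\delta)^i,\eta(1+\delta)^{i+1})$, $0\le i<P$, where
\[
P=\lceil\log(1/\eta)/\log(1+\delta)\rceil\le C(\ell/\eps)^2 .
\]
A \emph{cell} of order $n$ is a product of $n+1$ such intervals, in the
gap coordinates, which meets $\Delta_n(1)$. Since $\delta\le1$, each cell
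lies in $\Delta_n(2)$. For $n\le N$, $k\in\{1,\dots,d_1\}^n$ and a cell
$Q$ of order $n$, consider the scalar process
\begin{equation}\label{basis}
t\mapsto\int_{0<s_1<\dots<s_n<t}1_Q(s_1,\dots,s_n,t)\,
dW^{k_1}_{s_1}\cdots dW^{k_n}_{s_n},\qquad t\in[0,1].
\end{equation}
These processes do not depend on the equation. Their span $\mathcal S$
has dimension
\begin{equation}\label{D}
D\le(N+1)(d_1P)^{N+1}\le(\ell/\eps)^{C\eps^{-2}} .
\end{equation}

Next we write \eqref{eq} as a fixed point problem. Set
\[
\gamma=2K/\lambda,\qquad q^2=1-\lambda/(2\gamma),\qquad\beta=K/q^2 .
\]
Give $Y=V^*\times H^{d_1}$ the norm
$|(a,b)|_Y^2=\gamma^{-1}|a|_*^2+|b|^2$, and define
\[
F(v)=(A(v)+\gamma Jv,\,B(v))\in Y .
\]
We view adapted processes as functions of $z=(t,w)$, where $w$ is a
Wiener path. Let $\mathbf m$ be the product of $e^{-\beta t}dt$ on $[0,1]$
and Wiener measure, and let $\mathbb Y$ be the space of predictable
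elements of $L_2(\mathbf m;Y)$. For $f=(a,b)\in\mathbb Y$ let
$\mathcal Lf$ be the solution of
\[
dv=(-\gamma Jv+a)\,dt+b\,dW,\qquad v(0)=u_0 .
\]
Then $f^*=F(u)$ satisfies $u=\mathcal Lf^*$, and hence
$f^*=F(\mathcal Lf^*)$.

The processes \eqref{basis} are orthogonal in $L_2(\mathbf m)$. Normalize
the nonzero ones to get $\varphi_1,\dots,\varphi_D$, and set
$\varrho=D^{-1}\sum_\alpha\varphi_\alpha^2$. Then $\varrho\,\mathbf m$ is a
probability measure. Let $R=\lceil D\eps^{-2}\rceil$, and let $z_{ji}$ be
independent samples from $\varrho\,\mathbf m$, independent of $W$. The
scheme is $f^0=0$ and
\begin{equation}\label{scheme}
f^{j+1}=\sum_{\alpha=1}^D\varphi_\alpha\,\frac1R\sum_{i=1}^R
\frac{\varphi_\alpha(z_{ji})}{\varrho(z_{ji})}\,
F\big((\mathcal Lf^j)(z_{ji})\big),\qquad\hat u^j=\mathcal Lf^j .
\end{equation}
The output $\hat u^j$ is evaluated at the actual path of $W$.

If $f=\sum_\alpha\varphi_\alpha c_\alpha$ with $c_\alpha\in Y$, then
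$(\mathcal Lf)(t,w)$ is the sum of $e^{-\gamma tJ}u_0$ and of $(d_1+1)D$
functions of $J$ applied to the components of the $c_\alpha$. This is
seen by expanding $e^{-\gamma(t-s)J}$ in its power series in the
variation of constants formula. These functions depend measurably on
$(t,w)$ and do not depend on $A$ or $B$. Thus $\hat u^j$ is produced by an
algorithm of cost $jR$, and the number of other operations on vectors is
polynomial in $jR$.

\subsection{Rate of convergence of the scheme}

\begin{proposition}\label{approx}
Let Assumption \ref{ass} hold, and let $G$ satisfy \eqref{G}. Then the
distance of $G(u)$ from $\mathcal S\otimes Y$ in
$L_2(\Omega\times[0,1];Y)$ is at most $C\eps$.
\end{proposition}

\begin{proof}
For $n\le N$ replace $f_n$ on each cell by its mean over the cell, and by
zero outside the cells. For $n>N$ replace $f_n$ by zero. This defines an
element of $\mathcal S\otimes Y$, and we estimate the three parts of the
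squared error.

By \eqref{r1} the orders $n>N$ contribute at most $C/N\le C\eps^2$.

On a cell the $j$-th side has length at most $\delta g_j$, and
$g_j\ge\eta$. Poincar\'e's inequality on a box, whose constant does not
depend on the dimension, and \eqref{r2} show that the cells contribute at
most
\[
\delta^2\sum_{n}\sum_j\int_{\Delta_n(2)\cap\{g_j\ge\eta\}}
|g_j\partial_jf_n|^2\le C\eps^2 .
\]

It remains to estimate $\sum_{n\le N}\int_{U_n}|f_n|^2$, where $U_n$ is
the part of $\Delta_n(1)$ on which some gap is less than $\eta$. Let
$\bar f_n$ be the kernels of $G(\bar v)$, where $\bar v$ is the Euler
approximation with step $\tau$. By Proposition \ref{euler},
\[
\sum_n\int_{\Delta_n(1)}|f_n-\bar f_n|^2\le C\eps^2 .
\]
On each grid interval $G(\bar v)$ is a fixed function of the increments
of $W$. Expanding it in Hermite polynomials, we see that $\bar f_n$ is
constant on each subset of $\Delta_n(1)$ obtained by prescribing the grid
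interval of every $s_i$, $1\le i\le n+1$. The uniform distribution on such
a subset is the law of the order statistics of independent points, each
uniform in its interval. The probability that two of these points and $0$
are within distance $\eta$ is at most $(n+2)^2\eta/\tau\le\eps^2$. Hence
\[
\sum_{n\le N}\int_{U_n}|\bar f_n|^2
\le\eps^2E\int_0^1|G(\bar v)|_Y^2dt\le C\eps^2 ,
\]
which completes the proof.
\end{proof}

\begin{Th}\label{upper}
Let Assumption \ref{ass} and \eqref{inv} hold, and let
$\eps\le(1-q)/2$. Then $\nn{u-\hat u^j}\le C\eps$ for
$j\ge C\log(1/\eps)$. Consequently, for all $d_1\ge1$, $\ell\ge1$ and
$\eps\le1/2$,
\[
M(\eps,\vartheta)\le(\ell/\eps)^{C\eps^{-2}} .
\]
\end{Th}

\begin{proof}
First we show that $F\circ\mathcal L$ is a contraction. Let $v,v'\in V$
and $e=v-v'$, and let $\Delta A$, $\Delta B$ be the corresponding
differences of $A$ and $B$. By (C1) and (C2),
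\begin{align*}
|F(v)-F(v')|_Y^2
&=\gamma\|e\|^2+2\langle e,\Delta A\rangle+|\Delta B|^2
+\gamma^{-1}|\Delta A|_*^2\\
&\le(\gamma-\lambda/2)\|e\|^2+K|e|^2=q^2(\gamma\|e\|^2+\beta|e|^2).
\end{align*}
Now let $e=\mathcal Lf-\mathcal Lf'$. It\^o's formula for
$e^{-\beta t}|e|^2$, together with
$2\langle e,a\rangle\le\gamma\|e\|^2+\gamma^{-1}|a|_*^2$, gives
\[
\int(\gamma\|e\|^2+\beta|e|^2)\,d\mathbf m\le|f-f'|_{\mathbb Y}^2 .
\]
Thus $F\circ\mathcal L$ has Lipschitz constant at most $q<1$ on
$\mathbb Y$. By Davis' inequality we also have
\begin{equation}\label{L}
\nn{\mathcal Lf-\mathcal Lf'}\le C|f-f'|_{\mathbb Y}.
\end{equation}

Let $\Pi$ be the orthogonal projection of $\mathbb Y$ onto
$\mathcal S\otimes Y$, and put $g=F(\mathcal Lf^j)$. Given the samples of
the earlier rounds, $f^{j+1}$ has mean $\Pi g$ and variance at most
\[
\frac1R\sum_\alpha\int_{\{\varrho>0\}}
\frac{\varphi_\alpha^2}{\varrho}|g|_Y^2\,d\mathbf m
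\le\frac DR|g|_{\mathbb Y}^2\le\eps^2|g|_{\mathbb Y}^2 .
\]
Proposition \ref{approx}, applied to a multiple of $F$, gives
$|\Pi f^*-f^*|_{\mathbb Y}\le C\eps$. Also $|f^*|_{\mathbb Y}\le C$ and
$|g-f^*|_{\mathbb Y}\le q|f^j-f^*|_{\mathbb Y}$. Hence
$e_j=(E|f^j-f^*|_{\mathbb Y}^2)^{1/2}$ satisfies
\[
e_{j+1}\le\eps(C+qe_j)+qe_j+C\eps\le\tfrac{1+q}2e_j+C\eps,\qquad e_0\le C .
\]
So $e_j\le C\eps$ for $j\ge C\log(1/\eps)$, and \eqref{L} gives the error
estimate. The bound on the cost follows from \eqref{D}, after replacing
$\eps$ by a small multiple of it.
\end{proof}

\section{Lower bounds}

In this section $d_1\ge3$ and $\vartheta\ge\vartheta_0$, where
$\vartheta_0$ is large. We put $\kappa=\vartheta/4$. The equations we
construct have a known part, driven by $W^1$ and $W^2$, which moves
quickly through a space $\RR^p$. An unknown Lipschitz function of this
part is integrated against $W^3$. The parameter $n\ge1$ now denotes a
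real number, eventually of order $\eps^{-2}$.

\subsection{Description of the equations}
Define $\Phi:\RR^p\to l_2$, with coordinates indexed by multi-indices
$\alpha$, by
\[
\Phi(x)=e^{-|x|^2/2}\big(x^\alpha/\sqrt{\alpha!}\,\big)_\alpha,
\qquad\text{so that}\quad(\Phi(x),\Phi(x'))=e^{-|x-x'|^2/2}.
\]
Differentiating this identity gives $|\Phi|=1$, $|D\Phi[h]|=|h|$ and
$|D^2\Phi[h,h']|\le\sqrt3|h||h'|$. For an integer $k\ge0$ let $\pi_k$ be
the projection onto the coordinates with $|\alpha|\ge k$. Then
\[
Q_k(x,x'):=(\pi_k\Phi(x),\pi_k\Phi(x'))
=e^{-(|x|^2+|x'|^2)/2}\sum_{j\ge k}\frac{(x\cdot x')^j}{j!} .
\]
Note that $|Q_k|\le1$, and that $|\Phi(x)-\pi_k\Phi(x)|^2$ is the
probability that a Poisson variable of mean $|x|^2$ is less than $k$.
Moreover, for $\theta\in(0,1]$,
\begin{equation}\label{Qk}
|x\cdot x'|\le\theta(|x|^2+|x'|^2)/2\quad\text{implies}\quad
|Q_k(x,x')|\le\theta^k,
\end{equation}
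because $\sum_{j\ge k}r^j/j!\le\theta^ke^{r/\theta}$ for $r\ge0$.

Set $r_0=p\log(2np)$.

\begin{lemma}\label{Psi}
There are a map $\Psi:\RR^p\to l_2$ and at most $e^{Cr_0}$ subspaces
$E_\sigma\subset l_2$, of dimension at most $p+1$, such that:

{\rm(a)} every value of $\Psi$ lies in some $E_\sigma$, and $|\Psi|\le1$;

{\rm(b)} $|\Psi(x)-\Phi(x)|\le1/100$ for $|x|\le10\sqrt n$;

{\rm(c)} if a linear map $U$ on $\mathcal E=\sum_\sigma E_\sigma$ has norm
at most $1$ on every $E_\sigma$, then $U\Psi$ is $\sqrt2$-Lipschitz.
\end{lemma}

\begin{proof}
Let $b=\lceil10\sqrt n\,\rceil$. Divide $[-b,b]^p$ into cubes of side
$h=1/(100p)$, and each cube into the $p!$ simplices given by the orderings
of the coordinates. There are $(200bp)^pp!\le e^{Cr_0}$ simplices
$\sigma$. Let $\Psi$ be the piecewise affine interpolant of $\Phi$,
extended to $\RR^p$ by composing with the nearest point projection onto
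$[-b,b]^p$. Let $E_\sigma$ be spanned by the values of $\Phi$ at the
vertices of $\sigma$. Then (a) is clear, and (b) holds since
$h\sqrt p\le1/100$.

At $x\in\sigma$, the $j$-th partial derivative of $\Psi$ is the average of
that of $\Phi$ over an edge of $\sigma$. It therefore differs from that of
$\Phi$ at $x$ by at most $\sqrt3\,h\sqrt p$. Hence the operator norm of
$D\Psi(x)$ is at most $1+\sqrt3\,hp\le\sqrt2$. Its range lies in
$E_\sigma$, which gives (c).
\end{proof}

\begin{Def}\label{driver}
A \emph{driver} is a finite system
\begin{equation}\label{z}
dz=-\tilde Jz\,dt+B_1(z)\,dW^1+B_2(z)\,dW^2,\qquad z(0)=0,
\end{equation}
together with a linear map $X$ into $\RR^p$. Here $\tilde J$ is diagonal,
with entries, called \emph{rates}, in $[\kappa^{1/4},\kappa]$. The maps
$B_1$, $B_2$ are affine, $|B_1(0)|^2+|B_2(0)|^2\le1$, and for all $z$
\[
\sum_{i=1,2}|B_i(z)-B_i(0)|^2\le\tfrac12(\tilde Jz,z),\qquad
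|Xz|^2\le(\tilde Jz,z).
\]
We write $X_t=Xz(t)$.

The driver has \emph{overlap at most $a$ at resolution $n$} if there are
$k\ge0$ and a measurable random set $\mathcal T\subset[0,1]$, determined
by $(W^1,W^2)$, such that:

{\bf(T1)} $P(s\notin\mathcal T)\le1/200$ for $s\in[1/400,1]$;

{\bf(T2)} $|X_s|\le10$ and $|(I-\pi_k)\Phi(\sqrt nX_s)|\le1/10$ for
$s\in\mathcal T$;

{\bf(T3)} $E\int_{\mathcal T}\int_{\mathcal T}
Q_k(\sqrt nX_s,\sqrt nX_t)^2\,ds\,dt\le a$.
\end{Def}

Let $\rho\ge1$, and let $U:\mathcal E\to\RR^R$ be as in Lemma
\ref{Psi}(c). To \eqref{z} we add the equation
\begin{equation}\label{y}
dy=-\rho y\,dt+\frac1{2\sqrt n}\,U\Psi(\sqrt nXz)\,dW^3,\qquad y(0)=0 .
\end{equation}
Extend $\tilde J$ by giving the coordinates of $y$ the rate $\rho$. Then
\eqref{z}--\eqref{y} is an equation for $u=(z,y)$ with $A=-\tilde J$,
$|B(0)|^2\le2$ and
\[
|B(v)-B(v')|^2\le(\tilde J(v-v'),v-v').
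\]
Suppose that each coordinate of rate $\mu$ is identified with an
eigenvector of $J$ whose eigenvalue is in $[\mu,4\mu]$, these
eigenvectors being orthonormal. Set $\tilde J=J$ on their orthogonal
complement. Then $J/4\le\tilde J\le J$, and Assumption \ref{ass} holds.

Only $U$ is unknown, and an evaluation reveals only $Ue$ for one value
$e$ of $\Psi$. Let $S_0$ be the span of the vectors $e$ arising in $M$
evaluations. By Lemma \ref{Psi}(a),
\[
S_0\subset\mathcal K:=\bigcup_{\sigma_1,\dots,\sigma_M}
(E_{\sigma_1}+\dots+E_{\sigma_M}).
\]
For $t\in[1/2,1]$ we have $y(t)=\alpha_tU\zeta_t$, where
\[
\alpha_t^2=\frac{1-e^{-2\rho t}}{8\rho n},\quad
\zeta_t=\int_0^t\sqrt{w(s)}\,\Psi(\sqrt nX_s)\,dW^3_s,\quad
w(s)=\frac{2\rho e^{-2\rho(t-s)}}{1-e^{-2\rho t}} .
\]
The function $w$ is an increasing probability density on $[0,t]$, bounded
by $4\rho$. In particular $E|\zeta_t|^2\le1$.

\subsection{Error estimates from below}

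\begin{lemma}\label{far}
There is an absolute constant $c_1>0$ with the following property. If the
driver has overlap at most $a$ at resolution $n$, and
\begin{equation}\label{budget}
Mr_0\rho^2a\le c_1,
\end{equation}
then $E\dist(\zeta_t,\mathcal K)^2\ge1/4$ for $t\in[1/2,1]$.
\end{lemma}

\begin{proof}
We condition on $(W^1,W^2)$, so that all integrals are Wiener integrals.
Set
\[
\zeta'=\int_0^t1_{\mathcal T}(s)\sqrt{w(s)}\,\pi_k\Phi(\sqrt nX_s)\,dW^3_s .
\]
By (T1) and the monotonicity of $w$, we have
$E\int_{[0,t]\setminus\mathcal T}w\le1/100$. Together with (T2) and Lemma
\ref{Psi}(b), this gives
\[
E|\zeta_t-\zeta'|^2\le0.01+0.11^2\le0.15^2,\qquad
E|\zeta_t|^2\ge0.99^3\ge0.98^2 .
\]
Given $(W^1,W^2)$, the vector $\zeta'$ is centered Gaussian. The
Hilbert--Schmidt norm $\Xi$ of its covariance satisfies
$E\,\Xi^2\le16\rho^2a$ by (T3).

The set $\mathcal K$ is a union of at most $e^r$ subspaces $S$ of
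dimension at most $r$, where $r=CMr_0$. Let $P_S$ be the orthogonal
projection onto $S$. For $\theta>0$ write $\zeta'=\zeta^1+\zeta^2$, where
$\zeta^1$ is the component in the eigenspaces of the covariance with
eigenvalues above $\theta$. Conditionally,
\[
E|\zeta^1|^2\le\Xi^2/\theta,\qquad
E\exp\big(|P_S\zeta^2|^2/(4\theta)\big)\le2^{r/2}.
\]
Summing the second inequality over $S$ and using Jensen's inequality, we
get $E\max_S|P_S\zeta^2|^2\le6\theta r$. The choice
$\theta=\Xi/\sqrt{6r}$ yields, conditionally,
$E\max_S|P_S\zeta'|^2\le10\sqrt r\,\Xi$. Hence, unconditionally,
\[
E\max_S|P_S\zeta'|^2\le40\sqrt{r\rho^2a}\le0.2^2
\]
if $c_1$ is small. Finally,
\[
\dist(\zeta_t,\mathcal K)\ge|\zeta_t|-|\zeta_t-\zeta'|-\max_S|P_S\zeta'| ,
\]
and $0.98-0.15-0.2>1/2$.
\end{proof}

We shall take $U$ random and independent of everything else. If $U$ is a
uniformly distributed isometry and $e$ is fixed, then, given $Ue$, the
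restriction of $U$ to $e^\perp$ is a uniformly distributed isometry into
$(Ue)^\perp$. If $U$ has independent identically distributed centered
Gaussian entries, this restriction is independent of $Ue$. By induction
over the evaluations, the same statements hold with $S_0$ in place of
$e$, conditionally on the $\sigma$-algebra $\mathcal H$ generated by all
the information of the algorithm. We denote by $\hat y$ the
$y$-component of $\hat u$.

\begin{proposition}\label{law}
Let a driver have overlap at most $a$ at resolution $n$, and let
\eqref{budget} hold with $\rho=1$. Then
$M^{\rm law}(\eps,\vartheta)>M$ for $\eps<1/(200\sqrt n)$.
\end{proposition}

\begin{proof}
Take $R=16\dim\mathcal E$. Let $H$ be the Euclidean space of the
coordinates $(z,y)$, with $J=\tilde J$, so that \eqref{inv} holds. Let
$U:\mathcal E\to\RR^R$ be a uniformly distributed isometry. Suppose that
an algorithm of cost $M$ has Wasserstein error at most $\eps$ for every
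$U$.

Write $\hat y(1)=y'+y''$ with $y'\in US_0$ and $y''\perp US_0$. Then
$U^*y'\in S_0\subset\mathcal K$, and
\[
E(|U^*y''|^2\mid\mathcal H)
=\frac{\dim\mathcal E-\dim S_0}{R-\dim S_0}\,|y''|^2
\le\frac{|\hat y(1)|^2}{16}.
\]
For fixed $U$, the functions $v\mapsto|v|$ and
$v\mapsto\dist(U^*v,\mathcal K)$ are $1$-Lipschitz. Their $L_2$ norms
under the laws of $y(1)$ and $\hat y(1)$ therefore differ by at most
$\eps$. Since $U^*y(1)=\alpha_1\zeta_1$ and $\mathcal K$ is a cone,
averaging over $U$ and using Lemma \ref{far} gives
\[
\frac{\alpha_1}2-\eps\le\big(E\dist(U^*\hat y(1),\mathcal K)^2\big)^{1/2}
\le\frac14\big(E|\hat y(1)|^2\big)^{1/2}\le\frac{\alpha_1+\eps}4 .
\]
Hence $\eps\ge\alpha_1/5\ge1/(200\sqrt n)$.
\end{proof}

In a prescribed triple there may be no room for an isometric copy of
$\mathcal E$. A much smaller $R$ suffices for the strong error.

\begin{proposition}\label{strong}
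Let $R=\lceil C_1r_0\rceil$, where $C_1$ is a large absolute constant.
Let a driver have overlap at most $a$ at resolution $n$, and let
\eqref{budget} hold. Suppose that the coordinates $(z,y)$ can be
identified with eigenvectors of $J$ as described after \eqref{y}. Then
$M(\eps;V,H)>M$ for $\eps<1/(200\sqrt n)$.
\end{proposition}

\begin{proof}
Let $U=\Gamma/3$, where $\Gamma:\mathcal E\to\RR^R$ has independent
$N(0,1/R)$ entries. A matrix with such entries, with $R$ rows and at most
$R$ columns, has norm greater than $3$ with probability at most
$e^{-R/2}$; see \cite[Theorem II.13]{DS}. Let $\mathcal A$ be the event
that $U$ has norm at most $1$ on every $E_\sigma$. Then
$P(\mathcal A^c)\le e^{Cr_0-R/2}\le1/16$, and on $\mathcal A$ the equation
satisfies Assumption \ref{ass}.

Fix $t\in[1/2,1]$ and put $d=\dist(\zeta_t,S_0)$. Given $\mathcal H$, the
vector $y(t)-\hat y(t)$ is Gaussian with covariance
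$\alpha_t^2d^2I/(9R)$. By Anderson's inequality, its norm is at least
$\alpha_td/6$ with conditional probability at least
$P(\chi_R^2\ge R/4)\ge1/2$. Now $Ed^2\ge1/4$ by Lemma \ref{far}, while
$d\le|\zeta_t|$ and $\zeta_t$ is independent of $\mathcal A$. Therefore
\[
E1_{\mathcal A}|y(t)-\hat y(t)|^2
\ge\frac{\alpha_t^2}{36}\Big(\frac12Ed^2-P(\mathcal A^c)\Big)
\ge\frac{\alpha_t^2}{576}.
\]
We have $\|u-\hat u\|^2\ge\rho|y-\hat y|^2$ and
$\rho\alpha_t^2\ge1/(16n)$. Integrating over $t\in[1/2,1]$, we find that
$\nn{u-\hat u}^2\ge1/(18432\,n)$ for some $U$ in $\mathcal A$. This proves
the proposition.
\end{proof}

\subsection{Construction of drivers}
Set
\[
m=\Big\lfloor\frac{\log\kappa}{4\log100}\Big\rfloor,\qquad
\mu_i=100^{-i}\kappa,\qquad\nu_i=\kappa^{-1/2}\mu_i,\qquad0\le i<m .
\]
Then $m\asymp\ell$, $\mu_i\in[\kappa^{3/4},\kappa]$ and
$\nu_i\in[\kappa^{1/4},\kappa^{1/2}]$. The processes
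\[
\xi_i(t)=\sqrt{2\mu_i}\int_0^te^{-\mu_i(t-s)}\,dW^1_s
\]
have at time $t$ the covariance matrix
\[
\Sigma_{ij}(t)=\Sigma_{ij}\big(1-e^{-(\mu_i+\mu_j)t}\big),\qquad
\Sigma_{ij}=\frac{2\sqrt{\mu_i\mu_j}}{\mu_i+\mu_j}\le2\cdot10^{-|i-j|}.
\]
The off-diagonal row sums are at most $4/9$. Hence
$\frac12I\le\Sigma\le\frac32I$, and the principal submatrix of $\Sigma(t)$
on the indices with $\mu_it\ge2$ is at least $\frac12I$.

\begin{lemma}\label{d1}
There is a driver with $p=2m$, having two coordinates of each rate
$\mu_i$, whose overlap at any resolution $n\ge4\cdot100^5m$ is at most
$C\ell\log n/(\vartheta n)$.
\end{lemma}

\begin{proof}
For $r=1,2$ take
\[
dz_i^r=-\mu_iz_i^r\,dt+(2m)^{-1/2}dW^r,\qquad X_i^r=\sqrt{\mu_i}\,z_i^r .
\]
This is a driver, and $X_t$ consists of two independent copies of
$(4m)^{-1/2}\xi(t)$. Let $k=0$ and $\mathcal T=\{s:|X_s|\le10\}$. Then
(T2) is trivial, and (T1) follows from $E|X_s|^2\le1/2$.

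Put $\beta=n/(4m)$. A Gaussian vector $Z$ with covariance $S$ and any mean
satisfies $Ee^{-n|Z|^2}\le\det(I+2nS)^{-1/2}$. Conditioning on the past at
time $s$, we get
\[
EQ_0(\sqrt nX_s,\sqrt nX_{s+h})^2=Ee^{-n|X_{s+h}-X_s|^2}
\le\det(I+2\beta\Sigma(h))^{-1}.
\]
The determinant is at least each of its principal minors. For
$h<2/\kappa$ it is thus at least
$1+2\beta(1-e^{-2\kappa h})\ge1+\beta\kappa h/2$. For
$h\ge2\cdot100^{j-1}/\kappa$ with $1\le j\le m$ it is at least $\beta^j$.
Consequently the integral of its inverse over $h\in[0,1]$ is at most
\[
\frac{2\log(1+\beta)}{\beta\kappa}
+\sum_{j=1}^{m-1}\frac{2\cdot100^j}{\kappa\beta^j}+\beta^{-m}
\le\frac{C\log\beta}{\beta\kappa}.
\]
Here we used $\beta^{m-1}\ge100^{5m-5}\ge100^{4m+4}>\kappa$, valid for
$m\ge9$. This gives (T3).
\end{proof}

For smaller $n$ we need a process of higher dimension. It is obtained by
passing the noise through two layers.

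\begin{lemma}\label{d2}
There is a driver with $p=m^2$, having one coordinate of each rate
$\mu_i$ and $m$ of each rate $\nu_j$, whose overlap at any resolution
$n\ge2\cdot10^4$ is at most $C\vartheta^{-c}+m^{-\lfloor n/100\rfloor}$.
\end{lemma}

\begin{proof}
Take $X_{ij}=\sqrt{\nu_j}\,z_{ij}$, where
\[
dz_i=-\mu_iz_i\,dt+m^{-1/2}dW^1,\qquad
dz_{ij}=-\nu_jz_{ij}\,dt+(2m)^{-1/2}\sqrt{\mu_i}\,z_i\,dW^2 .
\]
The conditions on a driver are immediate, and
$\sqrt{\mu_i}\,z_i=(2m)^{-1/2}\xi_i$. Given $W^1$, the vector $X_t$ is
centered Gaussian with covariance $\Gamma_t/(8p)$, where
\[
(\Gamma_t)_{ij,i'j'}=\int_0^t\omega(s)\xi_i(s)\xi_{i'}(s)\,ds,\qquad
\omega(s)=2\sqrt{\nu_j\nu_{j'}}\,e^{-(\nu_j+\nu_{j'})(t-s)} .
\]
We have $\int_0^t\omega\le1$ and $\omega\le2\kappa^{1/2}$. For $t\ge1/400$
the mean of this entry differs from $\Sigma_{ii'}\Sigma_{jj'}$ by at most
$\exp(-\kappa^{1/4}/200)+\kappa^{-1/4}$. By the formula for Gaussian
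fourth moments, the covariance of the values of $\xi_i\xi_{i'}$ at $s$ and
$s'$ is at most $2\exp(-2\kappa^{3/4}|s-s'|)$. So the variance of the
entry is at most $4\kappa^{-1/4}$. It follows that the expected squared
Hilbert--Schmidt norm of $\Gamma_t-\Sigma\otimes\Sigma$ is at most
$Cp^2\kappa^{-1/4}$.

Since $\frac14I\le\Sigma\otimes\Sigma\le\frac94I$, we have
$\frac15I\le\Gamma_t\le3I$ with probability tending to one as
$\vartheta\to\infty$, uniformly in $t\ge1/400$. On this event $|X_t|^2$ is
conditionally between $\chi_p^2/(40p)$ and $3\chi_p^2/(8p)$ in
distribution. Therefore (T1) holds for
\[
\mathcal T=\{t:\ \Gamma_t\le3I,\ \ 1/50\le|X_t|^2\le1\}.
\]
Let $k=\lfloor n/100\rfloor$. For $t\in\mathcal T$ we have
$n|X_t|^2\ge n/50\ge2k$. By Chebyshev's inequality, a Poisson variable
with this mean is less than $k$ with probability at most
$200/n\le1/100$. This proves (T2).

To prove (T3), let $t-s\ge\kappa^{-1/8}$ and $\theta=m^{-1/2}$. Write
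$X_t=LX_s+Z$, where $L$ is diagonal with entries $e^{-\nu_j(t-s)}$. These
entries are at most $\exp(-\kappa^{1/8})\le\theta/100$. Given $W^1$ and
the path of $W^2$ up to time $s$, the vector $Z$ is centered Gaussian
with covariance at most $\Gamma_t/(8p)$. Hence
\[
P\big(s,t\in\mathcal T,\ |Z\cdot X_s|>\theta/100\big)
\le2\exp(-10^{-4}\theta^2p)=2\exp(-10^{-4}m).
\]
If $s,t\in\mathcal T$ and $|Z\cdot X_s|\le\theta/100$, then
\[
|X_t\cdot X_s|\le\theta/50\le\theta(|X_t|^2+|X_s|^2)/2 ,
\]
and \eqref{Qk} gives $Q_k(\sqrt nX_s,\sqrt nX_t)^2\le m^{-k}$. In all other
cases we use $|Q_k|\le1$. The overlap is thus at most
$2\kappa^{-1/8}+2\exp(-10^{-4}m)+m^{-k}$.
\end{proof}

\subsection{The optimal rates}
Set
\[
L(\eps,\vartheta)=\min\{\eps^{-2}\log\log\vartheta,\ \log\vartheta\}
+\log(1/\eps).
\]

\begin{Th}\label{main}
Let $d_1\ge3$. There are positive constants $c$, $C$, $\eps_0$ and
$\vartheta_0$ such that the following hold for $\eps\le\eps_0$ and
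$\vartheta\ge\vartheta_0$.

{\rm(i)} We have
\[
cL(\eps,\vartheta)\le\log M^{\rm law}(\eps,\vartheta)
\le\log M(\eps,\vartheta)\le CL(\eps,\vartheta).
\]

{\rm(ii)} If $\eps^2\log\vartheta\le c$, then
\[
\frac{c\,\vartheta\eps^{-2}}{(\log\vartheta\,\log(1/\eps))^2}
\le M^{\rm law}(\eps,\vartheta)\le M(\eps,\vartheta)\le C\vartheta\eps^{-2}.
\]

{\rm(iii)} Let a triple be $(\vartheta,\Lambda)$-rich, and let
$\eps\ge1/\vartheta$. Then $\log M(\eps;V,H)\ge cL(\eps,\vartheta)$. If
also $\eps^2\log\vartheta\le c$, then
\[
M(\eps;V,H)\ge c\,\vartheta\eps^{-2}(\log\vartheta)^{-12}.
\]
In {\rm(iii)} the constants $c$ and $\vartheta_0$ depend also on
$\Lambda$.

The upper bounds hold for every $d_1\ge1$. The lower bounds hold even if
$A$ is a linear operator known to the algorithm.
\end{Th}

\begin{proof}
Proposition \ref{euler} gives the upper bound in (ii), and
$\log M\le\ell+2\log(1/\eps)+C$. If $\eps^{-2}\le\ell$, Theorem
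\ref{upper} gives $\log M\le C\eps^{-2}\log\ell$. If $\eps^{-2}>\ell$, the
minimum in $L$ equals $\ell$. This proves the upper bound in (i).

For the lower bounds take $n=(400\eps)^{-2}$, and choose $\eps_0$ so that
$n\ge2\cdot10^4$. We use the driver of Lemma \ref{d1} if
$n\ge4\cdot100^5m$, which is the case when $\eps^2\ell\le c$. Otherwise we
use that of Lemma \ref{d2}.

For $M^{\rm law}$ we apply Proposition \ref{law}, with $\rho=1$. For (iii)
we apply Proposition \ref{strong} with $\rho=(\Lambda R)^2$. In that case
$n\le\vartheta^2$, so $r_0\le C\ell^3$ and $\rho\le C\ell^6$. For large
$\vartheta$ the intervals $[\mu,4\mu]$ belonging to the distinct rates
$\mu_i$, $\nu_j$ and $\rho$ are disjoint. By richness they contain the
required numbers of eigenvalues, namely at most $2$, $m$ and $R$. In both
cases we conclude that the minimal cost is at least $c_1/(r_0\rho^2a)$.

Suppose first that $n\ge4\cdot100^5m$. Then $r_0\le C\ell\log n$ and
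$a\le C\ell\log n/(\vartheta n)$. With $\rho=1$ the cost is at least
$c\vartheta n/(\ell\log n)^2$, which proves (ii). In the setting of (iii)
we have $\log n\le2\ell$, $r_0\le C\ell^2$ and $\rho\le C\ell^4$, so the
cost is at least $c\vartheta n\ell^{-12}$. In either setting its logarithm
is at least $c(\ell+\log n)\ge cL$.

Suppose now that $n<4\cdot100^5m$. Then $r_0\rho^2\le C\ell^{15}$ in both
settings, and the cost is at least
\[
c\,\ell^{-15}\min\{\vartheta^c,\ m^{\lfloor n/100\rfloor}\}.
\]
Here $\lfloor n/100\rfloor\ge200$, and $m\ge\ell^{3/4}$ for large
$\vartheta$. So the logarithm of the cost is at least
$c\min\{\ell,n\log\ell\}$. This is at least $cL$, because
$\log(1/\eps)\le C\log\ell$ in the present case.
\end{proof}

\begin{corollary}\label{cfl}
Let $d_1\ge3$ and $\vartheta(n)\to\infty$. Let the $n$-th triple of a
sequence satisfy \eqref{inv} with $\vartheta(n)$ and be
$(\vartheta(n),\Lambda)$-rich. There exist algorithms of cost $M_n$ in
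these triples whose errors tend to zero, uniformly over Assumption
\ref{ass}, if and only if
\[
\log M_n/\log\log\vartheta(n)\to\infty .
\]
\end{corollary}

\begin{proof}
If the ratio tends to infinity, then by Theorem \ref{upper} each fixed
error $\eps$ is attainable for all large $n$. Conversely, if the errors
tend to zero, then Theorem \ref{main}(iii) shows that the lower limit of
the ratio is at least $c\eps^{-2}$ for every $\eps\le\eps_0$.
\end{proof}

\section{Examples of approximations of stochastic PDEs}

On $\mathbb T^d$ consider the quasilinear equation
\begin{equation}\label{spde}
du=\big(\operatorname{div}a(x,u,\nabla u)+f(x,u,\nabla u)\big)dt
+\sum_kb_k(x,u,\nabla u)\,dW^k,
\end{equation}
with $u(0)=u_0\in L_2$. We assume the following.

{\bf(A1)} The functions $a$, $f$ and $b=(b_k)$ of $(x,r,p)$ are Borel,
bounded at $(r,p)=0$, and Lipschitz in $(r,p)$ uniformly in $x$.

{\bf(A2)} (Stochastic parabolicity) For some $\lambda_0>0$ and all
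$x,r,p,p'$,
\[
2(a(x,r,p)-a(x,r,p'))\cdot(p-p')-|b(x,r,p)-b(x,r,p')|^2
\ge\lambda_0|p-p'|^2 .
\]

No continuity in $x$ is required. By Young's inequality, Assumption
\ref{ass} holds in $V=W^1_2$, $H=L_2$, with $\lambda$ and $K$ depending on
the data. Let $\Pi_n$ be the projection onto the trigonometric
polynomials of Example \ref{spaces}, and set
$\eps_n=\nn{u-\Pi_nu}$. Then $\eps_n\to0$, by Dini's theorem and
dominated convergence.

\begin{Th}
Let {\rm(A1)} and {\rm(A2)} hold, let $n\ge2$ and $\eps\le1/2$. There is an
algorithm which evaluates the Galerkin operators $(\Pi_nA,\Pi_nB)$ at most
\[
\min\big\{Cn^2\eps^{-2},\ (\eps^{-1}\log n)^{C\eps^{-2}}\big\}
\]
times and whose output satisfies $\nn{u-\hat u}\le C\eps_n+\eps$.
\end{Th}

\begin{proof}
Since $\Pi_n$ is orthogonal in $V$, $H$ and $V^*$, the Galerkin equation
satisfies Assumption \ref{ass} with the same constants. Let $u^n$ be its
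solution. The process $\Pi_nu$ solves this equation up to the residuals
$\Pi_n(A(u)-A(\Pi_nu))$ and $\Pi_n(B(u)-B(\Pi_nu))$. Lemma \ref{stab} and
(C2) give $\nn{u-u^n}\le C\eps_n$. Now apply Proposition \ref{euler} or
Theorem \ref{upper} to $u^n$, with $\vartheta=1+4\pi^2n^2$.
\end{proof}

By Example \ref{spaces}, Corollary \ref{cfl} applies to these spaces and
to finite differences. For the latter, uniform convergence over
Assumption \ref{ass} is possible exactly when
$\log M/\log\log(1/h)\to\infty$, whereas by Remark \ref{incr} schemes on a
fixed time grid cannot in general avoid $M\gg\vartheta$.

Finally, the triple $W^1_2(\mathbb T^d)\subset L_2(\mathbb T^d)$ is rich for
every $\vartheta$. Letting $\vartheta\to\infty$ in Theorem
\ref{main}(iii), we obtain, for $d_1\ge3$,
\[
M\big(\eps_0;W^1_2(\mathbb T^d),L_2(\mathbb T^d)\big)=\infty .
\]
Thus strong monotonicity and Lipschitz continuity alone yield no uniform
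rate of convergence for any algorithm, and some further hypothesis, such
as the regularity assumed in \cite{GM2}, is necessary.

\end{document}
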